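\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Volume growth and $L^2$ harmonic forms on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if a complete hyperk\"ahler $4n$-manifold carries a non-zero $L^2$ harmonic form of degree $k<2n$, then its volume growth exponent is at most $4\lfloor k/2\rfloor$. The bound is sharp for all $n$ and $k$, and it drops by four for irreducible non-compact manifolds. This extends Hitchin's vanishing theorem, and the resulting semi-definiteness of the intersection form, to manifolds on which no K\"ahler form need be exact. Nothing is assumed about curvature or topology.
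\end{abstract}

\section{Introduction}

Let $M^{4n}$ be a complete connected hyperk\"ahler manifold and let $\Harm^k(M)$ be its space of $L^2$ harmonic $k$-forms. Building on work of Gromov \cite{gromov} and Jost and Zuo \cite{jost-zuo}, Hitchin \cite[Theorem 4]{hitchin} showed that
\begin{equation}\label{middle}
\Harm^k(M)=0\quad\mbox{for } k\neq 2n
\end{equation}
whenever one of the K\"ahler forms has a primitive of linear growth. He also showed that (\ref{middle}) forces $*\alpha=(-1)^n\alpha$ for all $\alpha\in\Harm^{2n}(M)$.

This has topological consequences (cf.\ \cite{segal-selby}). A closed compactly supported form differs from its harmonic projection by an $L^2$ limit of differentials of compactly supported forms, so intersection numbers can be computed on harmonic projections. Thus (\ref{middle}) implies that $H^k_{cpt}(M,\R)\to H^k(M,\R)$ is zero for $k\neq 2n$, and that $(-1)^n$ times the intersection form on $H^{2n}_{cpt}(M,\R)$ is positive semi-definite.

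Some hypothesis is needed for (\ref{middle}), since one can take a product with a compact hyperk\"ahler manifold. But Hitchin's hypothesis is far from necessary: on a generic ALE space of type $A_3$ no K\"ahler form is even exact. Other results of this kind, such as those of Hausel, Hunsicker and Mazzeo \cite{hhm} and of Kottke and Rochon \cite{kottke-rochon}, start from a model of the metric at infinity.

Here we ask which degrees can occur when only the growth of volume is known. Fix $o\in M$, write $V(R)$ for the volume of the ball $B_R$ about $o$, and put
$$\delta(M)=\limsup_{R\to\infty}\frac{\log V(R)}{\log R}\in[0,4n].$$
By Hodge duality it is enough to consider degrees below $2n$. Our main result gives the exact threshold in each of them.

\begin{thm}\label{main}
Suppose that $\Harm^k(M)\neq0$ for some $k<2n$, and let $s=\lfloor k/2\rfloor$. Then $\delta(M)\le 4s$. If moreover $\delta(M)>4s-4$, then $TM$ has a parallel quaternionic subbundle of real rank $4s$.
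\end{thm}

The bound is attained for every $n$ and $k$. Indeed, the product of $s$ copies of the Eguchi--Hanson space with a flat torus of dimension $4n-4s$ has $\delta=4s$ and carries $L^2$ harmonic forms of degrees $2s$ and $2s+1$. In particular (\ref{middle}) holds as soon as $\delta(M)>4n-4$, and $4n-4$ cannot be lowered. For irreducible manifolds more is true.

\begin{cor}\label{irreducible}
Let $M$ be non-compact with holonomy $Sp(n)$, and let $k<2n$. Then $\Harm^k(M)=0$ if $k\le 2\lceil \delta(M)/4\rceil+1$. In particular (\ref{middle}) holds if $\delta(M)>4n-8$. With no assumption on the volume, $\Harm^k(M)=0$ if $k\le 2\lceil n/4\rceil+1$.
\end{cor}

The same method shows that, whatever the volume growth, Hitchin's hypothesis is only needed approximately, on average, and along one sequence of radii.

\begin{thm}\label{almost}
There is $\epsilon(n)>0$ with the following property. Let $\omega$ be one of the K\"ahler forms of $M$. Suppose that there are a constant $C_0$, radii $R_i\to\infty$ and smooth $1$-forms $\beta_i$ on $B_{R_i}$ such that
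$$\int_{B_{R_i}}|\beta_i|^2\le C_0R_i^2\,V(R_i),\qquad \int_{B_{R_i}}|\omega-d\beta_i|\le\epsilon(n)\,V(R_i).$$
Then (\ref{middle}) holds.
\end{thm}

We do not prove (\ref{middle}) for every irreducible non-compact $M$. The case left open is described in the remarks at the end.

In the next section we attach to a harmonic form an integrable divergence-free tensor commuting with the quaternions. It is a variant of the stress-energy tensor long used in vanishing theorems (see \cite{escobar-freire}). There it is paired with the Hessian of a distance function, which requires curvature assumptions. We instead let it evolve by the heat equation, which for these tensors has no curvature term. In Section~\ref{heat} we show that it becomes almost parallel, after normalization, and we bound the dimension of its limiting kernel. In the last section we prove that only this kernel contributes to the growth of the entropy of the heat kernel.

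\section{Constructing a conserved tensor}\label{tensor}

Let $g$ be the metric, $I,J,K$ the complex structures, and $\sigma=\omega_J+i\omega_K$ the holomorphic symplectic form. Types of forms refer to $I$. We identify symmetric $2$-tensors with endomorphisms, and $(e_i)$ denotes a local orthonormal frame.

Let $\Sym$ be the bundle of symmetric endomorphisms of $TM$ commuting with $I,J,K$, and let $S\mapsto S_\HH$ be the orthogonal projection onto it. An element of $\Sym$ has $n$ real eigenvalues, each belonging to a quaternionic line. Traces and norms are the real ones, so the projection onto a quaternionic line has trace $4$.

Until the end of the proof of Theorem~\ref{almost} we assume that $\Harm^k(M)\neq0$ for some $k<2n$. The Laplacian commutes with the decomposition into types, with the action of the unit quaternions, and with the adjoint $\Lambda_\sigma$ of multiplication by $\sigma$. Among all non-zero $L^2$ harmonic forms of pure type $(p,p')$, in all degrees, choose one with $p$ minimal. Call it $\alpha$ and normalize it by $\int|\alpha|^2=1$. Complex conjugation shows that $p\le s<n$, and minimality gives $\Lambda_\sigma\alpha=0$.

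\begin{prop}\label{conserved}
There is a smooth section $N$ of $\Sym$ such that
$$0\le N\le 2|\alpha|^2g,\qquad \tr N=4p|\alpha|^2,$$
the rank of $N$ is at least $4p$ wherever $\alpha\neq0$, and $T=|\alpha|^2g-N$ is divergence-free.
\end{prop}

{\em Proof:} For a real vector $X$ let $\varepsilon(X)$ be exterior multiplication by the $(1,0)$-form $(X^\flat+i(IX)^\flat)/\sqrt2$, and let $\iota(X)$ be its adjoint. Then $\iota(IX)=i\,\iota(X)$ and
\begin{equation}\label{clifford}
\varepsilon(X)\iota(Y)+\iota(Y)\varepsilon(X)=g(X,Y)+i\,g(IX,Y).
\end{equation}
By completeness, $L^2$ harmonic forms are closed and coclosed. Applying this to the images of $\alpha$ under the unit quaternions, we find
\begin{equation}\label{dirac}
\sum_j\varepsilon(qe_j)\nabla_j\alpha=0=\sum_j\iota(qe_j)\nabla_j\alpha\qquad\mbox{for } q\in\{1,J\}.
\end{equation}
These are the operators $\partial$ and $\partial_J$ of \cite{verbitsky} and their adjoints. Put
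$$N_q(X,Y)=\operatorname{Re}\langle\iota(qX)\alpha,\iota(qY)\alpha\rangle,\qquad N=N_1+N_J.$$
Each $N_q$ is $I$-invariant and $J$ interchanges the two, so $N$ is a section of $\Sym$. By (\ref{clifford}) we have $0\le N_q\le|\alpha|^2g$. Since $\sum_j\varepsilon(e_j)\iota(e_j)$ acts on $\alpha$ as $2p$, we have $\tr N_q=2p|\alpha|^2$.

From (\ref{dirac}) and (\ref{clifford}),
\begin{eqnarray*}
(\dv N_q)(Y)&=&\sum_j\operatorname{Re}\langle\alpha,\varepsilon(qe_j)\iota(qY)\nabla_j\alpha\rangle\\
&=&\operatorname{Re}\langle\alpha,\nabla_Y\alpha\rangle+\sum_j g(Iqe_j,qY)\operatorname{Re}\langle\alpha,i\nabla_j\alpha\rangle.
\end{eqnarray*}
The last sum changes sign when $q=1$ is replaced by $q=J$. Hence $\dv N=d|\alpha|^2$, that is, $\dv T=0$.

Finally, take a point where $\alpha\ne0$ and let $W$ be the image of $N$ there. It is a quaternionic subspace, say of real dimension $4w$. As $\iota(X)\alpha=0$ for $X\perp W$, the form $\alpha$ lies in $\Lambda^{p,0}W^*\otimes\Lambda^{0,p'}$. On this space $\Lambda_\sigma$ acts through the symplectic form $\sigma|_W$, so it is injective if $p>w$. Therefore $w\ge p$. \hfill$\square$

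\medskip
We write $\Delta=-\nabla^*\nabla$ on all tensors, and $DW=(\nabla W)_\HH$ for a vector field $W$. The formal adjoint of $D$ is $-\dv$. We will need the well-known identity
\begin{equation}\label{bisectional}
\sum_{q\in\{1,I,J,K\}}\operatorname{Rm}(X,qY,qY,X)=0.
\end{equation}
To see it, note that by the Bianchi identity the first two terms add up to $\operatorname{Rm}(X,IX,IY,Y)$, and the last two to $\operatorname{Rm}(X,IX,IJY,JY)=-\operatorname{Rm}(X,IX,IY,Y)$.

Since $\Sym$ is spanned by projections onto quaternionic lines, (\ref{bisectional}) says that the curvature term of the Lichnerowicz Laplacian, which is self-adjoint, vanishes on $\Sym$. On a Ricci-flat manifold that Laplacian commutes with the symmetrized covariant derivative \cite{lichnerowicz}. Consequently
\begin{equation}\label{commute}
D\Delta=\Delta D,\qquad\mbox{and}\qquad \dv\Delta=\Delta\dv\ \mbox{ on sections of }\Sym.
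\end{equation}

\section{The tensor at large times}\label{heat}

We begin by recalling four standard facts, valid because $M$ is complete and Ricci-flat. Let $H=H_t$ be the heat kernel with pole $o$, let $v=\log H$, and let $r=\dist(o,\cdot)$.

\medskip\noindent
(a) By Li and Yau \cite{li-yau}, there are $c_1,c_2>0$ depending only on $n$ with
$$c_1e^{-r^2/3t}\le V(\sqrt t)\,H_t\le c_2e^{-r^2/5t}.$$
Moreover $H|\nabla v|^2\le\Delta H+(2n/t)H$.

\medskip\noindent
(b) Bounded functions satisfy $|\nabla e^{t\Delta}f|\le(2t)^{-1/2}\sup|f|$ \cite[Section 4.7]{bgl}. Dually, the heat kernels with poles $x$ and $o$ are at $L^1$ distance at most $r(x)/\sqrt{2t}$. By dominated convergence, every $f\in L^1$ satisfies
$$\big\|e^{t\Delta}f-\big({\textstyle\int} f\big)H_t\big\|_{L^1}\to0\qquad(t\to\infty).$$

\medskip\noindent
(c) There are cut-off functions $0\le\phi_R\le1$, equal to $1$ on $B_R$ and supported in $B_{2R}$, with $R|\nabla\phi_R|+R^2|\Delta\phi_R|\le C(n)$ \cite[Theorem 6.33]{cheeger-colding}. Testing against them has two consequences. First, $\int\dv X=0$ if $X$ and $\dv X$ are integrable. Second, suppose that $(\partial_t-\Delta)w=f$ on $M\times[t_1,t_2]$, that $w$ is bounded in $L^1(M)$, and that $f$ is integrable or of one sign. Then $\int w(t_2)-\int w(t_1)=\iint f$. The corresponding inequality holds for weak subsolutions.

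\medskip\noindent
(d) For a tensor field $S$, the value $e^{t\Delta}S(x)$ is the expectation of the parallel transport of $S$ back to $x$ along Brownian paths \cite{driver-thalmaier}. Thus $|e^{t\Delta}S|\le e^{t\Delta}|S|$. On $\Sym$ the semigroup also preserves inequalities and commutes with the trace.

\medskip
Put $T_t=e^{t\Delta}T$. We claim that
\begin{equation}\label{divfree}
\dv T_t=0.
\end{equation}
Let $W$ be a smooth compactly supported vector field and $W_t=e^{t\Delta}W$. By (\ref{commute}), $DW_t$ and $e^{t\Delta}DW$ are $L^2$ solutions of the heat equation with the same initial value, so they agree. By (d), both $W_t$ and $DW_t$ are bounded. As $T$ is integrable and divergence-free, (c) gives
$$\int\langle T_t,DW\rangle=\int\langle T,DW_t\rangle=\int\dv(TW_t)=0,$$
which proves (\ref{divfree}). Now define
$$u=e^{t\Delta}|\alpha|^2+H_t,\qquad \tau=T_t/u,\qquad h=H_t/u.$$
Then $0<h<1$. By Proposition~\ref{conserved}, (d) and (b),
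\begin{equation}\label{basic}
-g\le\tau\le g,\qquad \tr\tau=4(n-p)(1-h),\qquad \|u-2H_t\|_{L^1}\to0.
\end{equation}
We say that functions $f_t$ tend to a constant $c$ {\em in probability} if, for every $\eta>0$, the integral of $H_t$ over $\{|f_t-c|>\eta\}$ tends to zero as $t\to\infty$.

\begin{prop}\label{parallel}
The function
$$E(t)=\int H\left(|\nabla\tau|^2+|\tau\nabla v|^2\right)$$
is integrable on $[1,\infty)$. The ordered eigenvalues of $\tau$ tend in probability to constants $\lambda_1\le\dots\le\lambda_n$.
\end{prop}

{\em Proof:} Since $u$, $H$ and $T_t$ solve the heat equation, every $Sp(n)$-invariant polynomial $\Phi$ on $\Sym$ satisfies
\begin{equation}\label{convex}
(\partial_t-\Delta)\big(u\,\Phi(\tau)\big)=-u\sum_j\Phi''(\tau)(\nabla_j\tau,\nabla_j\tau).
\end{equation}
In the same way $(\partial_t-\Delta)(uh\log h)=-H|\nabla\log h|^2$. The functions $u|\tau|^2$ and $uh\log h$ are bounded in $L^1$, uniformly in $t$. Hence (c) gives
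\begin{equation}\label{energy}
\int_1^\infty\!\!\int\left(u|\nabla\tau|^2+H|\nabla\log h|^2\right)<\infty.
\end{equation}
By (\ref{divfree}) we have $\tau\nabla\log u=-\dv\tau$, and so $\tau\nabla v=\tau\nabla\log h-\dv\tau$. As $H\le u$, the first assertion follows.

Let $w=u\tr(\tau^l)$, where $1\le l\le n$, and let $f=(\partial_t-\Delta)w$. By (\ref{convex}) and (\ref{energy}), $f$ is integrable on $M\times[1,\infty)$. So $\int w(t)$ has a limit, which we call $2m_l$. For $t\ge t_0\ge1$ the difference $z=w(t)-e^{(t-t_0)\Delta}w(t_0)$ satisfies $(\partial_t-\Delta)|z|\le|f|$ weakly. Thus $\|z(t)\|_{L^1}\le\int_{t_0}^\infty\!\int|f|$.

Letting first $t\to\infty$, using (b), and then $t_0\to\infty$, we get $\|w(t)-2m_lH_t\|_{L^1}\to0$. By (\ref{basic}), $\tr(\tau^l)\to m_l$ in probability. The first $n$ power sums map the ordered $n$-tuples in $[-1,1]$ homeomorphically onto a compact set, and the second assertion follows. \hfill$\square$

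\medskip
Let $m$ be the number of indices $a$ with $\lambda_a=0$.

\begin{prop}\label{kernel}
We have $m\le p$. If $m=p$, then $TM$ has a parallel quaternionic subbundle of real rank $4p$.
\end{prop}

{\em Proof:} For each $t$ choose, measurably in the point, $m$ orthogonal quaternionic eigenlines of $\tau$ whose eigenvalues are smallest in absolute value. Let $Q_t$ be the projection onto their sum. By Proposition~\ref{parallel} and (\ref{basic}),
\begin{equation}\label{pairing}
\int\langle e^{t\Delta}Q_t,T\rangle=\int\langle Q_t,T_t\rangle=\int u\,\langle Q_t,\tau\rangle\to0.
\end{equation}
The sections $e^{(t+t')\Delta}Q_t$ solve the heat equation in $t'\in(-1,1)$. By (d) they lie between $0$ and $g$ and have trace $4m$. By interior estimates they converge smoothly on compact sets, along a sequence $t\to\infty$, to a solution $Q(x,t')$ with the same properties.

Write $Q^0=Q(\cdot,0)$. Dominated convergence in (\ref{pairing}) gives
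$$0=\int\langle Q^0,|\alpha|^2g-N\rangle=4m-4p+\int\langle g-Q^0,N\rangle.$$
The last integrand is non-negative, so $m\le p$.

If $m=p$, then that integrand vanishes, so $Q^0$ is the identity on the image of $N$. At a point $x$ with $\alpha(x)\ne0$ this image has dimension at least $4p=\tr Q^0$. Hence $Q^0(x)$ is a projection and $|Q^0(x)|^2=4p$. On the other hand, everywhere
$$|Q|^2\le\tr Q=4p,\qquad(\partial_{t'}-\Delta)|Q|^2=-2|\nabla Q|^2.$$
By the strong maximum principle $|Q|^2=4p$ on $M\times(-1,0]$. So $Q^0$ is a parallel projection of rank $4p$. \hfill$\square$

\section{Estimating the volume}

Since $m\le p\le s$, the next proposition gives $\delta(M)\le4s$. It also shows that $\delta(M)>4s-4$ forces $m=p=s$. Together with Proposition~\ref{kernel}, it therefore proves Theorem~\ref{main}.

\begin{prop}\label{entropy}
$\delta(M)\le4m$.
\end{prop}

{\em Proof:} We use the entropy and the Fisher information of the heat kernel, as in Ni \cite{ni}:
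$$\Sigma(t)=-\int H\log H,\qquad F(t)=\int H|\nabla v|^2.$$
By (a) and (c), $0<F(t)\le 2n/t$, and $H\log H$ is bounded in $L^1$ locally in $t$. A direct computation and Bochner's formula give
$$(\partial_t-\Delta)(H\log H)=-H|\nabla v|^2,\qquad(\partial_t-\Delta)(H|\nabla v|^2)=-2H|\nabla^2v|^2.$$
So by (c) both functions are locally absolutely continuous, with
$$\Sigma'=F,\qquad F'=-2\int H|\nabla^2v|^2.$$

Choose a polynomial $\psi$ with $\psi(0)=0$ and $\psi(\lambda_a)=1$ whenever $\lambda_a\neq0$. Put $\Pi=\psi(\tau)$. Since $\tau$ is bounded, Proposition~\ref{parallel} gives
$$|\nabla\Pi|\le C|\nabla\tau|,\qquad|\Pi\nabla v|\le C|\tau\nabla v|,\qquad\int H|g-\Pi|^2\to4m.$$
For almost every $t$, (c) allows us to integrate the identity
$$\dv\big(H(g-\Pi)\nabla v\big)=H\Big(|\nabla v|^2-\langle\Pi\nabla v+\dv\Pi,\nabla v\rangle+\langle g-\Pi,\nabla^2v\rangle\Big).$$
By the Cauchy--Schwarz inequality we obtain
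$$F\le C\sqrt{EF}+\Big(\int H|g-\Pi|^2\Big)^{1/2}\big(-F'/2\big)^{1/2}.$$

Fix $\mu>2m$. On squaring, we find a constant $C_\mu$ such that $F^2\le\mu(C_\mu EF-F')$ for almost all large $t$. In terms of $y=1/F$ this reads $y'+C_\mu Ey\ge1/\mu$. Therefore, for large $t_0$ and all $t\ge t_0$,
$$y(t)\ge\frac{t-t_0}{\mu}\exp\Big(-C_\mu\int_{t_0}^\infty E\Big).$$
Letting $t\to\infty$, then $t_0\to\infty$, and then $\mu\to2m$, we get $\limsup tF(t)\le2m$. Hence $\Sigma(t)\le(2m+o(1))\log t$. The upper bound in (a) gives $\Sigma(t)\ge\log V(\sqrt t)-\log c_2$, and we conclude by taking $t=R^2$. \hfill$\square$

\medskip
{\em Proof of Theorem~\ref{almost}:} Suppose that (\ref{middle}) fails. Choose $I$ so that $\omega=g(I\cdot,\cdot)$, and construct $\tau$ as above. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ below $c_1/4$ and to $1$ above $c_1/2$. Put $\phi=\chi(V(\sqrt t)H_t)$.

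By (a), $\phi=1$ on $B_{\sqrt t}$, and $\phi$ is supported in $B_{L\sqrt t}$ for some $L=L(n)\ge1$. On its support
$$H_t\ge\frac{c_1}{4V(\sqrt t)},\qquad|\tau\nabla\phi|\le C|\tau\nabla v|.$$
Write $R=R_i$ and $\beta=\beta_i$. As $E$ is integrable, we can choose $t=t_i$ between $R^2/4L^2$ and $R^2/2L^2$ so that $R^2E(t)\to0$ as $i\to\infty$.

For a $2$-form $\gamma$ let $\ell(\gamma)=\int\phi\sum_j\gamma(e_j,I\tau e_j)$. The endomorphism $I\tau$ is skew, so integration by parts gives
$$|\ell(d\beta)|=2\left|\int\beta\big(I\tau\nabla\phi+\phi\,I\dv\tau\big)\right|\le C\big(C_0R^2E(t)\big)^{1/2}V(R)=o(V(R)).$$
By hypothesis and (\ref{basic}), $|\ell(\omega-d\beta)|\le C(n)\epsilon(n)V(R)$.

On the other hand, (\ref{basic}) shows that $\tr\tau$ is positive and tends in probability to $2(n-p)\ge2$. With the Bishop--Gromov inequality this gives, for large $i$,
$$\ell(\omega)=\int\phi\tr\tau\ge V(\sqrt t)\ge(2L)^{-4n}V(R).$$
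These three estimates are incompatible if $\epsilon(n)$ is small enough. \hfill$\square$

\medskip
For Corollary~\ref{irreducible} we also need a lower bound for the volume. The argument is that of Ni and Tam \cite{ni-tam} and Chen and Zhu \cite{chen-zhu} for K\"ahler manifolds of non-negative bisectional curvature, with (\ref{bisectional}) in place of their curvature assumption. We include it for completeness.

\begin{prop}\label{lower}
If $M$ is non-compact with holonomy $Sp(n)$, then $\delta(M)\ge n$.
\end{prop}

{\em Proof:} Let $\rho$ be the distance from a point. Along a minimizing geodesic of length $\rho$ from that point, apply the second variation formula to the fields $(x/\rho)\,qX$. Here $x$ is arc length, $X$ is parallel and $q\in\{1,I,J,K\}$. By (\ref{bisectional}) the curvature terms cancel in the sum, so $(\nabla^2\rho)_\HH\le g/\rho$ off the cut locus. As $\rho$ is locally semiconcave away from its pole, this also holds there in the sense of distributions.

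Therefore the Busemann function $b=\lim_{x\to\infty}(x-\dist(\gamma(x),\cdot))$ of a ray $\gamma$ satisfies
\begin{equation}\label{psh}
-\int\langle\nabla b,\dv S\rangle\ge0
\end{equation}
for all smooth compactly supported sections $S\ge0$ of $\Sym$. By (\ref{commute}) and uniqueness of $L^2$ solutions, $\dv e^{t\Delta}S=e^{t\Delta}\dv S$. So $e^{t\Delta}S$ is non-negative and integrable, with integrable divergence. Cutting off, we see that it also satisfies (\ref{psh}).

Let $b_t=e^{t\Delta}b$. Approximating $b$ by the uniformly Lipschitz functions $\phi_Rb$ gives $\nabla b_t=e^{t\Delta}\nabla b$. Thus $|\nabla b_t|\le1$ and
$$\int\langle\nabla^2b_t,S\rangle=-\int\langle\nabla b,\dv e^{t\Delta}S\rangle\ge0.$$
It follows that $A_t=(\nabla^2b_t)_\HH$ is a non-negative solution of the heat equation.

By Hamilton's strong maximum principle \cite[Lemma 8.2]{hamilton} (see also \cite{ni-tam}), the kernel of such a solution is parallel and independent of $t$ for small $t>0$. So for these $t$ either $A_t=0$ or $A_t>0$. In the first case $b=b_t$ is harmonic with $|\nabla b|=1$. Bochner's formula then makes $\nabla b$ parallel, which is impossible. We can therefore fix $t$ with $A_t>0$.

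Consider the $(1,0)$-form $\theta=\sigma(\nabla b_t,\cdot)$. It is bounded, and $\xi=\partial\theta=2\sigma(A_t\cdot,\cdot)$. Let $a_l>0$ be the $l$-th elementary symmetric function of the $n$ eigenvalues of $A_t$. Diagonalizing $A_t$ shows that $|\xi^l|\le Ca_l$, and that $\xi^l\wedge\sigma^{n-l}$ is a positive constant multiple of $a_l\sigma^n$. Stokes' theorem for $\phi_R^l\,\theta\wedge\xi^{l-1}\wedge\sigma^{n-l}\wedge\bar\sigma^n$ now gives
$$\int\phi_R^l\,a_l\le\frac CR\int_{B_{2R}}\phi_R^{l-1}a_{l-1}\qquad(1\le l\le n).$$
Hence $0<\int_{B_1}a_n\le CR^{-n}V(2R)$ for all $R\ge1$. \hfill$\square$

\medskip
{\em Proof of Corollary~\ref{irreducible}:} Suppose that $\Harm^k(M)\ne0$ with $k<2n$, and let $s=\lfloor k/2\rfloor$. Theorem~\ref{main} and Proposition~\ref{lower} give $0<s<n$. Holonomy $Sp(n)$ excludes a parallel subbundle of rank $4s$, so $n\le\delta(M)\le4s-4$. Thus
$$k\ge2s\ge2\lceil\delta(M)/4\rceil+2\ge2\lceil n/4\rceil+2,$$
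and also $\delta(M)\le4n-8$. \hfill$\square$

\paragraph{\bf Remark} 1. Theorem~\ref{main} fails for Ricci-flat K\"ahler manifolds. Calabi's ALE metric on the canonical bundle of $\mathbb{CP}^{l-1}$, $l\ge3$, has volume growth exponent $2l$. Yet the class of the zero section is represented by a non-zero $L^2$ harmonic $2$-form.

2. Our results leave open whether (\ref{middle}) holds for every complete non-compact manifold with holonomy $Sp(n)$. A counterexample would have $n\le\delta(M)\le4n-8$, and none of its K\"ahler forms would satisfy the hypothesis of Theorem~\ref{almost}. It would also have $m\le n-2$. In the averaged sense of Proposition~\ref{parallel}, it would thus carry at infinity a parallel quaternionic distribution of real rank at least $8$, tangent to the level sets of the heat kernel.

\end{document}
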